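\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\tO}{\widetilde{\mathbb O}}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Branches of closures of Jordan classes and smoothness of sheets in reductive groups}
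\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a Jordan class in an arbitrary connected complex reductive group. We show that each analytic branch of $\overline J$ at a point of the regular closure is the product of an affine space with the image of a linear subspace in the quotient of a vector space by a reflection group. For sheets we prove that all branches are smooth, and we count them. We deduce the complete list of singular sheets in simple groups of every isogeny type; in particular, all sheets in simply connected classical groups are smooth. We also prove that all birational sheets are smooth and we describe the singular locus of Lusztig strata.
\end{abstract}

\section{Introduction}

A connected complex reductive group $G$ is partitioned into finitely many Jordan classes, and so is its Lie algebra $\fg$. The classes are smooth, but their closures are usually singular.

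Jordan classes come from the work of Borho and Kraft on sheets \cite{BK,Bo} and from that of Lusztig on the generalised Springer correspondence \cite{Lu1}. A sheet is the regular closure of a Jordan class, that is, the union of the orbits of maximal dimension in its closure. Sheets in $G$ were classified in \cite{CE1}, and they are the irreducible components of the strata defined in \cite{Lu2}, see \cite{Ca}. Sheets in classical Lie algebras are smooth \cite{IH}. The smooth sheets in exceptional Lie algebras were determined by Bulois, in work quoted in \cite{ACE}. Sheets of spherical conjugacy classes are smooth by \cite{CE3}.

The starting point of this paper is the main theorem of Ambrosio, Carnovale and Esposito \cite{ACE}. For $G$ semisimple and simply connected, it states that the closure of a Jordan class around $rv$ is smoothly equivalent to a union of closures of Jordan classes in $C_G(r)$, which can in turn be transferred to the Lie algebra of $C_G(r)$. Ambrosio \cite{Am2} adapted this to positive characteristic, for groups with simply connected derived subgroup. These results replace one singularity by another without computing it. Accordingly, \cite{ACE} gives only a partial list of smooth sheets.

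Our first aim is to compute the local structure along the whole regular closure, with no assumption on $G$. Removing simple connectedness is elementary (Proposition \ref{prop:red}). The main result is Theorem \ref{thm:main}: at a point of the regular closure, every branch of $\overline J$ is the product of an affine space with the image of a linear subspace in the quotient by a reflection group. For sheets, and more generally when the unipotent class attached to $J$ is birationally rigid, all branches are smooth and there is a formula for their number. Thus a sheet is smooth exactly where it is unibranch, a statement obtained in \cite{ACE} for classical simply connected groups.

The proof rests on Namikawa's universal Poisson deformations \cite{Na1,Na2}. The idea of studying sheets through them is due to Losev \cite{Lo}. The new ingredient is Lemma \ref{lem:imm}: the moment map of the universal deformation is an immersion along the open orbit of the central fibre.

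We give three applications. The first concerns birational sheets. They were known to be unibranch with smooth normalisation, but their smoothness was known only under restrictions in the exceptional types \cite{Lo,Am1}. We prove it in general (Corollary \ref{cor:bir}).

The second is the classification of singular sheets in all simple groups (Theorem \ref{thm:class}). There are none in type $A$ and none in symplectic, special orthogonal or spin groups. In the other classical groups they are characterised by an explicit inequality, and in exceptional groups they form a short list. On the way we obtain a uniform smoothness criterion for sheets in Lie algebras, which gives a new proof of the theorem in \cite{IH}.

The third is a description of the singular locus of Lusztig strata (Corollary \ref{cor:strata}).

\section{Notation and preliminary results}

All varieties are complex and $G$ is a connected reductive group. Lie algebras are denoted by the corresponding gothic letters. We write $Z(\cdot)$ and $\fz(\cdot)$ for centres, $C_G(\cdot)$ and $\mathfrak c_\fg(\cdot)$ for centralisers, and a superscript $\circ$ for identity components. An expression $x=rv$ is always a Jordan decomposition. For $e\in\fg$ nilpotent, $A(e)$ is the component group of its centraliser in the adjoint group.

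For a $G$-variety $X$, we denote by $X_{(d)}$ the union of the orbits of dimension $d$. The irreducible components of the $X_{(d)}$ are the \emph{sheets}. For $Y\subset X$, the set of points of $Y$ with orbit of largest dimension is $Y^\reg$.

We write $(X,x)$ for the reduced analytic germ of $X$ at $x$. Its irreducible components are the \emph{branches}. Smoothness, normality and the property of being unibranch can be read on germs, and the normalisation of a germ is the disjoint union of the normalisations of its branches. The analytic and Zariski closures of a constructible set agree.

For nilpotent orbits we follow \cite{CM}. Component groups, reductive centralisers and the Springer correspondence in exceptional types are taken from \cite[\S13.1, \S13.3]{Car}. The zero orbit corresponds to the sign character of the Weyl group.

\section{Jordan classes, sheets and induced covers}\label{sec:J}

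We refer to \cite{Bo,BK,CE1} for the following facts. The Jordan classes in $\fg$ are the sets
$$\fJ_\fg(\fl,\fO)=\Ad(G)(\fz(\fl)^\reg+\fO),$$
where $\fl$ is a Levi subalgebra and $\fO$ is a nilpotent orbit in $\fl$. The Jordan classes in $G$ are the sets
$$J_G(L,Z(L)^\circ s,\cO)=G\cdot((Z(L)^\circ s)^\reg\,\cO),$$
where $s$ is semisimple, $L=C_G(s)^\circ$ and $\cO$ is a unipotent class in $L$. In both cases the data are unique up to conjugacy. If $\Ind$ denotes Lusztig--Spaltenstein induction, then
\begin{align}
\overline{\fJ_\fg(\fl,\fO)}&=\bigcup_{z\in\fz(\fl)}\Ad(G)\big(z+\overline{\Ind_\fl^{\mathfrak c_\fg(z)}\fO}\big),\label{eq:cl}\\
\overline{J_G(L,Z(L)^\circ s,\cO)}^{\,\reg}&=\bigcup_{z\in Z(L)^\circ s}G\cdot\big(z\Ind_L^{C_G(z)^\circ}\cO\big).\label{eq:clG}
\end{align}
The sheets are the regular closures of the classes for which $\fO$, respectively $\cO$, is rigid. We call $(\fl,\fO)$, respectively $(L,\cO)$, the \emph{type} of the sheet. In a Lie algebra of type $A$, only the zero orbit is rigid and each nilpotent orbit lies in a single sheet.

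Let $P$ be a parabolic subgroup with Lie algebra $\fl+\mathfrak n$, let $\bO=\Ind_\fl^\fg\fO$ and let $e\in\bO$. The map $G\times^P(\overline\fO+\mathfrak n)\to\overline\bO$ restricts to a finite homogeneous covering $\tO\to\bO$, which does not depend on $P$ \cite[\S4]{Lo}. Its fibre over $e$ is $A(e)/H$ for a subgroup $H=H(\fl,\fO)$, defined up to conjugacy. The index $[A(e):H]$ is the \emph{degree} of $(\fl,\fO)$ in $\fg$. It is multiplicative under induction in stages. An orbit is \emph{birationally rigid} if it is not induced with degree $1$ from a proper Levi subalgebra. Rigid orbits are birationally rigid.

Now let $\fg$ be semisimple, identified with $\fg^*$, and let $\fO$ be birationally rigid in $\fl$. Put $\fz=\fz(\fl)$ and
$$X=\Spec\CC[\tO],\qquad Y=G\times^P(\fz\times\Spec\CC[\fO]\times\mathfrak n),\qquad W(\fl,\fO)=N_G(\fl,\fO)/L.$$
The variety $X$ is the normalisation of $\overline\bO$ in the function field of $\tO$. It contains $\tO$ as the preimage of $\bO$, with complement of codimension at least $2$, and it is a conical symplectic singularity. The natural map $Y\to\fg$ is a proper moment map with image $\overline{\fJ_\fg(\fl,\fO)}$. We use the gradings coming from dilations of $\fg$, so that Poisson brackets have degree $-1$.

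The next theorem combines Namikawa's results \cite{Na1,Na2}, see also \cite[\S2]{Lo}, with \cite[Proposition 4.7]{Lo}. See \cite[\S7]{LMM} for a more general version.

\begin{theorem}[Namikawa, Losev]\label{thm:NL}
There is a normal subgroup $W_0$ of $W(\fl,\fO)$, acting on $\fz$ as a reflection group, with the following properties.
\begin{enumerate}
\item The quotient $W(\fl,\fO)/W_0$ is isomorphic to the group $N_{A(e)}(H)/H$ of $G$-equivariant Poisson automorphisms of $X$.
\item The universal graded Poisson deformation $f\colon\cX\to B$ of $X$ has base the affine space $B=\fz/W_0$. Moreover $\cX\times_B\fz\simeq\Spec\CC[Y]$ as graded Poisson deformations of $X$.
\item The completion of $f$ at $0$ is the universal formal Poisson deformation. In particular, a nonzero vector in $T_0B$ defines a nontrivial Poisson deformation of $X$ over $\CC[\epsilon]/(\epsilon^2)$.
\end{enumerate}
\end{theorem}

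The degree one components of $\CC[\cX]$ and $\CC[Y]$ are central extensions of the Lie algebra $\CC[X]_1$. As $\fg$ is semisimple, the homomorphism $\fg\to\CC[X]_1$ lifts uniquely to each of them. Hence there is a moment map
$$\mu\colon\cX\to\fg$$
whose pull-back to $Y$ is the natural map. The subalgebra $\CC[\cX]\subset\CC[Y]$ is $\fg$-stable, so $G$ acts on $\cX$ over $B$ and $\mu$ is equivariant. Since $Y\to\fg$ is proper, $\mu$ is finite, with image $\overline{\fJ_\fg(\fl,\fO)}$.

The variety $Y$ has a dense open subset $G\times^L(\fz^\reg+\fO)$, which maps onto $\fJ_\fg(\fl,\fO)$ with degree $|W(\fl,\fO)|$. The map $Y\to\cX$ has degree $|W_0|$. Therefore the degree of $\mu$ onto its image is
\begin{equation}\label{eq:deg}
\deg\mu=|W(\fl,\fO)/W_0|=|N_{A(e)}(H)/H|.
\end{equation}
For $\fg$ reductive we let $W_0$ act trivially on $\fz(\fg)$.

\section{Reduction to nilpotent elements}

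In this section $G$ is an arbitrary connected reductive group. We adapt the reduction of \cite{ACE}, performing its two steps at once. Fix $x=rv\in G$ and put
$$M=C_G(r)^\circ,\qquad e=\log v\in\fm,\qquad \fq=(\Ad(r)-1)\fg,$$
so that $\fg=\fq\oplus\fm$. To a Jordan class $\fJ=\fJ_\fm(\fl,\fO)$ of $\fm$ we attach
$$\fJ^r=J_G(L,Z(L)^\circ r,\exp\fO).$$
The proof below shows that this is a Jordan class of $G$. For a Jordan class $J$ of $G$, let $I(J,x)$ be the set of Jordan classes $\fJ$ of $\fm$ such that $\fJ^r=J$ and $e\in\overline\fJ$.

\begin{proposition}\label{prop:red}
The map $\psi(a,y)=\exp(a)\,r\exp(y)\exp(-a)$ is an isomorphism of germs $(\fq\times\fm,(0,e))\to(G,x)$. For every Jordan class $J$ with $x\in\overline J$, it restricts to an isomorphism
$$\Big(\fq\times\bigcup_{\fJ\in I(J,x)}\overline\fJ,\ (0,e)\Big)\simeq(\overline J,x).$$
Near $(0,e)$ we have $\dim G\cdot\psi(a,y)=\dim\fq+\dim\Ad(M)y$. In particular, if $x\in\overline J^{\,\reg}$, then $e\in\overline\fJ^{\,\reg}$ for all $\fJ\in I(J,x)$.
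\end{proposition}

\begin{proof}
After left translation, the differential of $\psi$ at $(0,e)$ is the direct sum of $\Ad(x^{-1})-1$ on $\fq$ and of a unipotent operator on $\fm$. Both are invertible.

Let $T$ be a maximal torus of $M$; it contains $r$. For $z\in\mathfrak t$ close to $0$, a root $\alpha$ satisfies $\alpha(r\exp z)=1$ if and only if $\alpha(r)=1$ and $d\alpha(z)=0$. Hence $C_G(r\exp z)^\circ=C_M(z)$.

By Chevalley's restriction theorem, if $y\in\fm$ is close to $e$, then its semisimple part $y_s$ is $M$-conjugate to such a $z$. Let $y_n$ be the nilpotent part and let $L=C_M(y_s)$. The semisimple part of $r\exp y$ is $r\exp y_s$, which lies in $Z(L)^\circ r$ and has connected centraliser $L$. The unipotent part is $\exp y_n$. Thus $\psi(a,y)\in\fJ^r$, where $\fJ$ is the Jordan class of $y$ in $\fm$, and
$$\dim C_G(\psi(a,y))=\dim C_L(y_n)=\dim C_M(y).$$
So, near $(0,e)$, the set $\psi^{-1}(J)$ is the union of the sets $\fq\times\fJ$ with $\fJ^r=J$. We conclude by taking closures.
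\end{proof}

\begin{remark}\label{rk:Lie}
The same proof applies to Jordan classes of $\fg$ around $x=x_s+e$. One takes $\fm=\mathfrak c_\fg(x_s)$, $\fq=[x_s,\fg]$ and $\psi(a,y)=\Ad(\exp a)(x_s+y)$, and attaches $\fJ_\fg(\fl,\fO)$ to $\fJ_\fm(\fl,\fO)$.
\end{remark}

\section{From nilpotent elements to reflection groups}

We begin in the setting of Theorem \ref{thm:NL}. Since $f$ is flat and $\tO$ is smooth, both $f$ and $\cX$ are smooth at the points of $\tO$.

\begin{lemma}\label{lem:imm}
For every $y\in\tO$, the differential $d\mu_y\colon T_y\cX\to\fg$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\xi\neq0$ lies in the kernel. The map $d\mu_y$ is injective on $T_y\tO=\ker df_y$, so $b=df_y(\xi)$ is nonzero. Let $D=\Spec\CC[\epsilon]/(\epsilon^2)$, and let $X_b\to D$ be the pull-back of $f$ along $b\colon D\to B$. We show that $X_b$ is a trivial Poisson deformation, which contradicts Theorem \ref{thm:NL}(3).

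Let $U\subset X_b$ be the open subscheme with underlying space $\tO$. The vector $\xi$ is a section $\sigma\colon D\to U$ such that $\mu\circ\sigma$ is constant. Consider the orbit map
$$G\times D\to U,\qquad(g,t)\mapsto g\,\sigma(t).$$
It is a morphism of flat $D$-schemes, and on closed fibres it is the smooth surjection $G\to\tO$. Hence it is faithfully flat. Its composition with $\mu$ is $(g,t)\mapsto\Ad(g)\mu(y)$, which factors through the reduced scheme $\bO$. By faithful flatness, $\mu|_U$ factors through $\bO$ as a morphism of schemes.

We obtain a Poisson morphism $U\to\bO\times D$ of flat $D$-schemes. On closed fibres it is the covering $\tO\to\bO$, so it is \'etale. \'Etale morphisms lift uniquely along nilpotent thickenings. Therefore the identity of $\tO$ extends to an isomorphism $U\simeq\tO\times D$ over $\bO\times D$. This isomorphism is Poisson, because a bracket has only one lift along an \'etale map.

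Finally, $X$ is normal and $X\setminus\tO$ has codimension at least $2$, so $\CC[X]=\CC[\tO]$. Restriction maps the exact sequence
$$0\to\CC[X]\xrightarrow{\epsilon}\CC[X_b]\to\CC[X]\to0$$
to the exact sequence $0\to\CC[\tO]\to\CC[U]\to\CC[\tO]$, and is bijective on the outer terms. Hence $\CC[X_b]=\CC[U]\simeq\CC[X]\otimes\CC[\epsilon]/(\epsilon^2)$ as Poisson algebras, compatibly with reduction modulo $\epsilon$.
\end{proof}

Now let $\fg$ be reductive and let $\fO$ be any nilpotent orbit in a Levi subalgebra $\fl$. Choose a Levi subalgebra $\fl_0\subset\fl$ and a birationally rigid orbit $\fO_0$ in $\fl_0$ with $\fO=\Ind_{\fl_0}^\fl\fO_0$. Let $W_0$ be the reflection group attached to $(\fl_0,\fO_0)$ in $\fg$, and let
$$B_\fg(\fl,\fO)=\text{the image of }\fz(\fl)\text{ in }\fz(\fl_0)/W_0.$$
If $\fO$ is birationally rigid we take $\fl_0=\fl$, and then $B_\fg(\fl,\fO)$ is an affine space.

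\begin{proposition}\label{prop:Lie}
Let $\fJ=\fJ_\fg(\fl,\fO)$ and $e\in\bO=\Ind_\fl^\fg\fO$. Every branch of $\overline\fJ$ at $e$ is isomorphic to $(\CC^{\dim\bO}\times B_\fg(\fl,\fO),0)$. If $\fO$ is birationally rigid, then the number of branches is $[A(e):N_{A(e)}(H(\fl,\fO))]$.
\end{proposition}

\begin{proof}
The centre of $\fg$ splits off, so we assume that $\fg$ is semisimple. Form $Y$, $\cX$, $f$ and $\mu$ from the pair $(\fl_0,\fO_0)$, and put $\cX'=f^{-1}(B_\fg(\fl,\fO))$.

The fibre of $Y$ over $z\in\fz(\fl_0)$ has image $\Ad(G)\big(z+\overline{\Ind_{\fl_0}^{\mathfrak c_\fg(z)}\fO_0}\big)$ in $\fg$. By \eqref{eq:cl} and transitivity of induction, $\mu(\cX')=\overline\fJ$. The same description shows that $\mu^{-1}(e)\subset X$. So $F=\mu^{-1}(e)$ is the fibre of $\tO\to\bO$ over $e$. Since $\mu$ is finite,
$$(\overline\fJ,e)=\bigcup_{y\in F}\mu(\cX',y).$$

As $f$ is smooth at $y$, we have $(\cX',y)\simeq(\CC^{\dim\bO}\times B_\fg(\fl,\fO),0)$. This germ is irreducible, because $\fz(\fl)\to B_\fg(\fl,\fO)$ is finite and surjective with a single point over $0$. By Lemma \ref{lem:imm}, $\mu$ embeds it in $(\fg,e)$. The germs $\mu(\cX',y)$ all have the same dimension, so they are the branches of $\overline\fJ$, possibly with repetitions.

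Suppose now that $\fl_0=\fl$, so $\cX'=\cX$. A general point of a branch lies on no other branch. Hence it has exactly one preimage for each $y\in F$ giving that branch. Each branch therefore arises from $\deg\mu$ points of $F$. By \eqref{eq:deg}, the number of branches is $[A(e):H]/[N_{A(e)}(H):H]$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group, let $J=J_G(L,Z(L)^\circ s,\cO)$ and let $x=rv\in\overline J^{\,\reg}$. Put $d=\dim G\cdot x$, $\fm=\mathfrak c_\fg(r)$ and $e=\log v\in\fm$.
\begin{enumerate}
\item Every branch of $\overline J$ at $x$ is isomorphic to $(\CC^d\times B_\fm(\fl',\fO'),0)$ for some $\fJ_\fm(\fl',\fO')\in I(J,x)$, and every element of $I(J,x)$ contributes.
\item Assume that $\cO$ is birationally rigid, as is the case when $\overline J^{\,\reg}$ is a sheet. Then all branches at $x$ are smooth, and their number is
$$\sum_{\fJ_\fm(\fl',\fO')\in I(J,x)}\big[A(e):N_{A(e)}(H(\fl',\fO'))\big],$$
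where $A(e)$ and $H(\fl',\fO')$ are computed in $\fm$.
\item Under the same assumption, the normalisation of $\overline J^{\,\reg}$ is smooth and the normalisation map is unramified. Moreover, $\overline J$ is smooth at $x$ if and only if it is normal at $x$, if and only if it is unibranch at $x$.
\end{enumerate}
The same statements hold for Jordan classes in $\fg$.
\end{theorem}

\begin{proof}
The pairs $(\fl',\fO')$ occurring in $I(J,x)$ are $G$-conjugate to $(\fl,\log\cO)$. So the classes in $I(J,x)$ have the same dimension, and their closures have no branch in common. Also, $\fO'$ is birationally rigid if $\cO$ is. By Proposition \ref{prop:red}, $e$ lies in the regular closure of each of these classes, that is, $e\in\Ind_{\fl'}^\fm\fO'$. Now (1) and (2) follow from Propositions \ref{prop:red} and \ref{prop:Lie}, and (3) follows from (2). For $\fg$ use Remark \ref{rk:Lie}.
\end{proof}

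\begin{remark}
The condition $x\in\overline J^{\,\reg}$ cannot be dropped. The minimal unipotent class of $\mathrm{Sp}_4$ is a sheet, and its closure is normal but singular at $1$. At points outside the regular closure we only have Proposition \ref{prop:red}. A full description there would include the singularities of all nilpotent orbit closures.
\end{remark}

\section{Applications}

\subsection{Birational sheets}

Birational sheets were defined by Losev \cite{Lo} in Lie algebras, and by Ambrosio \cite{Am1} in semisimple simply connected groups. Each of them is an open subset of the regular closure of a Jordan class with birationally rigid orbit. Each of them is unibranch, by \cite[\S4]{Lo} and \cite{Am1}. Theorem \ref{thm:main}(3) gives the following.

\begin{corollary}\label{cor:bir}
All birational sheets in semisimple Lie algebras and in semisimple simply connected groups are smooth.\qed
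\end{corollary}

\subsection{Sheets in simple Lie algebras}

In this subsection $\fg$ is simple, with Weyl group $W$. We consider sheets of type $(\fl,\fO)$, with $e\in\Ind_\fl^\fg\fO$ and $H=H(\fl,\fO)$.

\begin{corollary}\label{cor:Galois}
The sheet is smooth if and only if $H$ is normal in $A(e)$.
\end{corollary}

\begin{proof}
Every orbit in the sheet meets the Slodowy slice at $e$ \cite{Ka}, and a one-parameter subgroup of $G\times\CC^\times$ contracts this slice to $e$. The singular locus is closed and $G\times\CC^\times$-stable, so it contains $e$ unless it is empty. Now apply Proposition \ref{prop:Lie}.
\end{proof}

In classical types $A(e)$ is abelian, so we recover the theorem of \cite{IH}. For the exceptional types we need a lemma. Its first part is known \cite{LMM}, and its third part is due to Borho and MacPherson \cite[\S3]{BM}.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
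\item Two sheets through $e$ with conjugate subgroups $H$ are equal.
\item If $\dim\fz(\fl)=1$ and the reductive centraliser $\mathfrak r$ of $e$ has trivial centre, then $N_{A(e)}(H)=H$.
\item Let $\phi$ be an irreducible constituent of $\CC[A(e)/H]$. Then $(e,\phi)$ occurs in the Springer correspondence. If $\fO=0$, the corresponding $W$-module contains the sign character of the Weyl group of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conjugacy class of $H$ determines $X\to\fg$. Hence it determines $\cX$ and $\mu$, and the closure of the sheet is $\mu(\cX)$.

(2) Suppose that $N_{A(e)}(H)\ne H$. Since $|W(\fl,\fO)|\le2$, Theorem \ref{thm:NL} gives $W_0=1$ and $B=\fz(\fl)$. Let $y\in\mu^{-1}(e)$. By Lemma \ref{lem:imm}, $d\mu_y$ induces an injection
$$\fz(\fl)=T_y\cX/T_y\tO\longrightarrow\fg/[\fg,e].$$
Let $\gamma$ be the cocharacter of an $\mathfrak{sl}_2$-triple through $e$. The injection is equivariant for $C_G(e)^\circ$, which acts trivially on $\fz(\fl)$. It is also equivariant for $t\mapsto t^2\Ad(\gamma(t)^{-1})$, which acts on $\fz(\fl)$ with weight $2$. The subspace of weight $2$ in $\fg/[\fg,e]$ is isomorphic to $\mathfrak r$ as an $\mathfrak r$-module. So $\mathfrak r$ has nonzero centre, a contradiction.
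\end{proof}

There are twelve nilpotent orbits with $A(e)$ non-abelian. One of them, $D_4(a_1)+A_1$ in $E_8$, is rigid. Table \ref{tab} lists the other eleven, together with the types of all sheets containing them, taken from \cite{dGE}. An entry naming only a Levi subalgebra has $\fO=0$. We have $A(e)=\Sym_4$ for $F_4(a_3)$, $A(e)=\Sym_5$ for $E_8(a_7)$, and $A(e)=\Sym_3$ otherwise.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
$\fg$&orbit&I: $H=A(e)$&II: $H$ proper, normal&III: $H$ not normal\\\hline
$G_2$&$G_2(a_1)$&$\tilde A_1$&&$A_1$\\\hline
$F_4$&$F_4(a_3)$&$\tilde A_2+A_1$&&$A_2+\tilde A_1$;\ \ $B_2$\\\hline
$E_6$&$D_4(a_1)$&$2A_2+A_1$&$(D_4,[2^2,1^4])$&$A_3+A_1$\\\hline
$E_7$&$D_4(a_1)$&$A_5+A_1$&&$(D_6,[2^4,1^4])$\\
&$E_7(a_5)$&$2A_2+A_1$&$(D_4,[2^2,1^4])$&$(A_3+A_1)'$\\\hline
$E_8$&$D_4(a_1)$&$E_6+A_1$&&$(E_7,2A_1)$\\
&$E_7(a_5)$&$(E_6+A_1,3A_1)$&&$(E_7,(A_3+A_1)')$\\
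&$E_8(a_7)$&$A_4+A_3$&&$A_5+A_1$;\ \ $(D_6,[2^4,1^4])$;\\
&&&&$(D_5+A_2,[2^2,1^6])$\\
&$E_8(b_6)$&$A_3+A_2+A_1$&$(D_4+A_2,[2^2,1^4])$&$(E_6+A_1,2A_2+A_1)$\\
&$E_8(a_6)$&$2A_2+2A_1$&$(D_4+A_1,[2^2,1^4])$&$A_3+2A_1$\\
&$E_8(b_5)$&$2A_2+A_1$&$(D_4,[2^2,1^4])$&$A_3+A_1$\\\hline
\end{tabular}
\caption{Sheets through the induced orbits with $A(e)$ non-abelian. In a pair, the orbit lies in the first simple factor.}\label{tab}
\end{table}

We claim no priority for the next statement. The singular sheets were determined by Bulois, and the covers induced from rigid orbits are among those computed by Westaway \cite{We}. We include a short proof.

\begin{proposition}\label{prop:table}
The columns of Table \ref{tab} are as indicated. Hence the singular sheets in simple Lie algebras are the fourteen sheets in column III.
\end{proposition}

\begin{proof}
All orbits in the table are even, except $E_7(a_5)$ in $E_8$. For the even ones, column I is the Jacobson--Morozov Levi subalgebra, so the degree is $1$. For $E_7(a_5)$ in $E_8$ the degree is $1$ by \cite[\S3.4]{Fu}. By Lemma \ref{lem:tools}(1), $H\neq A(e)$ for all other entries. For such an entry, if $H$ is normal, then it lies in the alternating group, so the sign character of $A(e)$ occurs in $\CC[A(e)/H]$.

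For $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$ the sign character is missing from the Springer correspondence. Lemma \ref{lem:tools}(3) settles these rows.

In the rows $D_4(a_1)$ of $E_7$ and $D_4(a_1)$, $E_7(a_5)$, $E_8(b_6)$ of $E_8$, the entry of column III has $\dim\fz(\fl)=1$. Here $\mathfrak r$ is $3A_1$, $D_4$, $A_1$ and $0$, respectively. Lemma \ref{lem:tools}(2) shows that $H$ is not normal.

In $D_5$, the pair $(D_4,[2^2,1^4])$ induces the even orbit $[3^2,1^4]$, which has $|A(e)|=2$. This pair is not the Jacobson--Morozov one, so it has degree $2$ by Lemma \ref{lem:tools}(1). Inducing through $D_5$, $D_5+A_1$ or $D_5+A_2$, we see that all entries of column II have even degree. A subgroup of even index in $\Sym_3$ is normal.

For the entry of column II in $E_6$, the group $W(\fl,\fO)$ is $\Sym_3$ in its reflection representation \cite{Ho}. By Theorem \ref{thm:NL}(1), $W_0$ is a proper normal reflection subgroup. Hence $W_0=1$ and the degree is $6$. Inducing through $E_6$ or $E_6+A_1$, we get $H=1$ in column II of the rows $E_7(a_5)$ of $E_7$, $E_8(a_6)$ and $E_8(b_5)$.

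For $D_4(a_1)$ in $E_6$, the sign character of $A(e)$ corresponds to $\phi_{20,10}$, the third exterior power of the reflection representation. A vector in an exterior power that is negated by the reflections in four simple roots is divisible by their wedge product. So $\phi_{20,10}$ does not contain the sign character of a parabolic subgroup of rank $4$. By Lemma \ref{lem:tools}(3), $H$ is not normal for $A_3+A_1$, and the degree is $3$.

The three remaining entries are $(A_3+A_1)'$ in $E_7$, and $A_3+A_1$ and $A_3+2A_1$ in $E_8$. Inducing through $E_6$ or $E_6+A_1$ shows that their degrees are divisible by $3$. They are not $6$, by Lemma \ref{lem:tools}(1), because $H=1$ already occurs in column II. So these degrees equal $3$, and $H$ is not normal.
\end{proof}

\subsection{Sheets in simple groups}

It remains to control the set $I(J,x)$. We start with some combinatorics.

Let $V$ be a symplectic or orthogonal space, and put $\varepsilon=0$ or $\varepsilon=1$ accordingly. Let $G(V)$ be $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, with Lie algebra $\fg(V)$. Let $\lambda$ be the partition of a nilpotent orbit in $\fg(V)$, extended by zeros. Define
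$$\sigma_a=\sum_{i=1}^a(\lambda_i+\varepsilon),\qquad\tau_a=\lfloor\sigma_a/2\rfloor\quad(a\geq0),\qquad\delta_a(\lambda)=2\tau_a-\tau_{a-1}-\tau_{a+1}\quad(a\ge1).$$
The sequence $\delta(\lambda)=(\delta_a(\lambda))_{a\geq 1}$ makes the induction rule of Kempken and Spaltenstein additive, much as Lusztig's symbols do.

\begin{lemma}\label{lem:delta}
The sequence $\delta(\lambda)$ determines $\lambda$. If $\nu$ is the partition of the orbit induced from $0\times\lambda$ in $\prod_a\mathfrak{gl}_a^{m_a}\times\fg(V)$, then $\delta(\nu)=\delta(\lambda)+m$, where $m=(m_a)_{a\ge1}$. In the orthogonal case, $\nu$ has an odd part if $\lambda$ has one.
\end{lemma}

\begin{proof}
The odd terms of the sequence $(\lambda_i+\varepsilon)_i$ split into pairs of equal consecutive terms. The number $\sigma_a$ is odd exactly when $(a,a+1)$ is such a pair. In that case $\sigma_{a\pm1}$ are even and $\delta_a=-1$. If $\sigma_a$ is even, then $\delta_a\ge(\lambda_a-\lambda_{a+1})/2\ge0$. So $\delta$ determines the parities of all $\sigma_a$. Hence it determines the numbers $2\sigma_a-\sigma_{a-1}-\sigma_{a+1}=\lambda_a-\lambda_{a+1}$, and therefore $\lambda$.

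By transitivity of induction, it suffices to treat one factor $\mathfrak{gl}_a$. By \cite[\S7.3]{CM}, $\nu$ is obtained by adding $2$ to the first $a$ parts of $\lambda$ and then, if $\sigma_a$ is odd, moving one box from row $a$ to row $a+1$. In both cases each $\tau_i$ increases by $\min(i,a)$. So $\delta_a$ increases by $1$ and the other $\delta_i$ are unchanged. In the orthogonal case, moving the box turns two even parts into odd ones.
\end{proof}

Let $S$ be a sheet in $G(V)$ and let $su$ be a general element of $S$. Let $V^\pm$ be the $\pm1$-eigenspaces of $s$. Then
$$C_{G(V)}(s)^\circ=\prod_a\mathrm{GL}_a^{m_a}\times G(V^+)\times G(V^-).$$
The element $u$ is trivial in the general linear factors and has rigid partitions $\lambda^\pm$ on $V^\pm$. We call $(m;\lambda^+,\lambda^-)$ the \emph{label} of $S$. It determines $S$ up to conjugation by the full isometry group of $V$.

A non-empty rigid partition has a part equal to $1$ \cite[\S7.3]{CM}. So in the orthogonal case, if $\lambda^+$ or $\lambda^-$ is non-empty, then $su$ commutes with a reflection. In this case $S$ is $\mathrm O(V)$-stable and is determined by its label.

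For simply connected groups, the next proposition is closely related to the description of the orbit space of a sheet in \cite{CE2}.

\begin{proposition}\label{prop:one}
Let $G$ be a simple group of type $A$ or of exceptional type, or one of $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$, $\mathrm{Spin}(V)$. If $S=\overline J^{\,\reg}$ is a sheet and $x\in S$, then $I(J,x)$ has exactly one element.
\end{proposition}

\begin{proof}
The set $I(J,x)$ is non-empty. Each of its elements is dense in a sheet of $\fm$ through $e$. The component of this sheet in a factor of $\fm$ of type $A$ is determined by $e$. This settles type $A$.

Let $G=G(V)$ and let $S$ have label $(m;\lambda^+,\lambda^-)$. Let $U^\pm$ be the $\pm1$-eigenspaces of $r$, and let $\nu^\pm$ be the partition of $e$ on $U^\pm$. Then $\fm$ is the product of $\fg(U^+)\times\fg(U^-)$ with general linear algebras.

Take $\fJ_\fm(\fl',\fO')\in I(J,x)$. The $\pm1$-eigenspace of a general element of $Z(L')^\circ r$ lies in $U^\pm$. So the component of $(\fl',\fO')$ in $\fg(U^\pm)$ is the orbit $0\times\lambda^\pm$ in $\prod_a\mathfrak{gl}_a^{m_a^\pm}\times\fg(V^\pm)$, where $m^\pm\geq 0$ and $m^++m^-\le m$. By Lemma \ref{lem:delta},
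\begin{equation}\label{eq:nu}
\delta(\nu^\pm)=\delta(\lambda^\pm)+m^\pm.
\end{equation}
Thus $m^\pm$ is determined by $S$ and $x$. This determines the component up to conjugacy, unless $V$ is orthogonal, $V^\pm=0$ and only even $a$ occur in $m^\pm$. In that case there are two candidates. They induce the two different very even orbits with partition $\nu^\pm$ \cite[\S7.3]{CM}, so only one of them induces the orbit of $e$.

For $G=\mathrm{Spin}(V)$, let $\pi\colon G\to\mathrm{SO}(V)$ be the projection. Then $I(J,x)\subset I(\pi(J),\pi(x))$, and the previous case applies.

Let $G$ be exceptional. By inspection of the extended Dynkin diagrams, $\fm$ has at most one simple factor $\fm'$ that is not of type $A$; we may assume that there is one. Two elements of $I(J,x)$ have $G$-conjugate data, and these data agree on the factors of type $A$. So their components $(\fl_1,\fO_1)$ and $(\fl_2,\fO_2)$ in $\fm'$ are related by an isomorphism preserving root lengths. They also induce the same orbit. We must show that they are conjugate in $\fm'$.

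Each $\fl_i$ has at most one simple factor not of type $A$, and rigid orbits in a simple Lie algebra are stable under all automorphisms. So it is enough to show that $\fl_1$ and $\fl_2$ are conjugate. Suppose they are not. By the classification of Levi subalgebras, $\fm'$ is of type $E_7$ or $D_n$, and all simple factors of the $\fl_i$ are of type $A$. In particular $\fO_i=0$.

In $E_7$, the $\fl_i$ are the two Levi subalgebras of type $3A_1$, $A_3+A_1$ or $A_5$. Their Richardson orbits are, respectively, $E_7(a_3)$ and $E_6$; $E_7(a_5)$ and $D_5$; $D_4(a_1)+A_1$ and $D_4$ \cite{dGE}. These differ, a contradiction.

In $D_n$, write $\fl_i=\prod_a\mathfrak{gl}_a^{m_a^i}\times\mathfrak{so}_{2k_i}$ with $k_i\in\{0,2,3\}$. If $k_1=k_2$, then $\fl_1$ and $\fl_2$ are conjugate by the argument following \eqref{eq:nu}. If $k_1\neq k_2$, then $m^1-m^2=\delta([1^{2k_2}])-\delta([1^{2k_1}])$, and
$$\delta([1^4])-\delta(\emptyset)=(1,-1,1,0,0,\dots),\qquad\delta([1^6])-\delta([1^4])=(0,0,0,-1,1,0,\dots).$$
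So $\fl_1$ and $\fl_2$ have different numbers of factors of type $A_2$ or of type $A_4$. This is again a contradiction.
\end{proof}

The simple groups not covered by Proposition \ref{prop:one} are $\mathrm{PSp}(V)$, $\mathrm{PSO}(V)$ with $\dim V$ even, and the half-spin groups. For a central isogeny, the preimage of a sheet is the union of the translates of one sheet by the kernel. So a sheet in one of these groups has a label, obtained by lifting it to the simply connected group and projecting to $G(V)$. This label is defined up to interchanging $\lambda^+$ and $\lambda^-$.

\begin{theorem}\label{thm:class}
Let $G$ be a simple algebraic group and let $S$ be a sheet in $G$.
\begin{enumerate}
\item If $G$ is of type $A$, or is one of $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$, $\mathrm{Spin}(V)$, then $S$ is smooth.
\item Let $G$ be $\mathrm{PSp}(V)$, or $\mathrm{PSO}(V)$ with $\dim V$ even, or a half-spin group. Let $S$ have label $(m;\lambda^+,\lambda^-)$. Then $S$ is singular if and only if
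$$\lambda^+\ne\lambda^-\qquad\text{and}\qquad m_a\ge|\delta_a(\lambda^+)-\delta_a(\lambda^-)|\quad\text{for all }a\ge1.$$
\item Let $G$ be exceptional, of any isogeny type, and let $S$ have type $(L,\cO)$. Then $S$ is singular if and only if one of the following holds:
\begin{itemize}
\item $L$ is a Levi subgroup and $(\fl,\log\cO)$ is in column III of Table \ref{tab};
\item $G=E_8$ and $(L,\cO)$ is $(A_3+A_2+A_1,1)$ or $(D_6+A_1,[2^4,1^4]\times1)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $\fm$ has only classical factors, so $A(e)$ is abelian. By Theorem \ref{thm:main}(2) and Proposition \ref{prop:one}, $S$ has a single branch at every point, and this branch is smooth.

(2) First let $G=G(V)/\{\pm1\}$. The preimage of $S$ in $G(V)$ is $S'\cup(-S')$, where $S'$ and $-S'$ are smooth sheets with labels $(m;\lambda^+,\lambda^-)$ and $(m;\lambda^-,\lambda^+)$. So $S$ is singular if and only if $S'$ and $-S'$ are distinct and meet.

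If $\lambda^+=\lambda^-$, then $S'=-S'$. Indeed, either the label determines the sheet, or $V^\pm=0$, in which case $-1\in Z(L)^\circ$ for $(L,\cO)$ the type of $S'$.

Suppose that $\lambda^+\ne\lambda^-$, so $S'\ne-S'$, and put $c=\delta(\lambda^+)-\delta(\lambda^-)$. Let $x\in S'\cap(-S')$. Applying \eqref{eq:nu} to both sheets gives $m^++c\ge0$ and $m^--c\ge0$, where $m^\pm$ refer to $S'$. Hence $m\ge m^++m^-\ge|c|$ termwise.

Conversely, assume that $m\ge|c|$, and put $m^\pm=\max(\mp c,0)$. Choose $r\in Z(L)^\circ s$ equal to $\pm1$ on $m_a^\pm$ of the factors $\mathrm{GL}_a$, for every $a$, and general on the remaining ones. Let $x=rv\in S'$ be given by \eqref{eq:clG}. By \eqref{eq:nu} we have $\delta(\nu^+)=\delta(\nu^-)$, so $\nu^+=\nu^-$. Construct $x'\in S'$ in the same way, with the general eigenvalues replaced by their negatives. Then $x$ and $-x'$ have the same Jordan form, so they are conjugate under the full isometry group. This group preserves $-S'$, so $x\in S'\cap(-S')$.

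Now let $G=\mathrm{Spin}(V)/\langle z\rangle$ be a half-spin group, and let $\{1,z_0\}$ be the kernel of $\mathrm{Spin}(V)\to\mathrm{SO}(V)$. Let $\hat S\subset\mathrm{Spin}(V)$ be a sheet over $S$, with image $S'$ in $\mathrm{SO}(V)$. Then $S$ is singular if and only if $\hat S$ and $z\hat S$ are distinct and meet. Since $S'$ is smooth, $\hat S$ and $z_0\hat S$ are equal or disjoint. So $S$ is smooth if $S'=-S'$, since then $z\hat S\in\{\hat S,z_0\hat S\}$. It is also smooth if $S'\cap(-S')=\emptyset$.

In the remaining case $\hat S\ne z\hat S$, and we take $x=rv\in S'\cap(-S')$ as above. One of $\lambda^\pm$ is non-empty, so $\nu^+=\nu^-$ has an odd part by Lemma \ref{lem:delta}. Hence $x$ commutes with some $g\in\mathrm{SO}(V)$ of determinant $-1$ on both $U^+$ and $U^-$. This $g$ does not lie in $C_{\mathrm{SO}(V)}(r)^\circ$, whereas centralisers of semisimple elements in $\mathrm{Spin}(V)$ are connected. So conjugation by $g$ interchanges the two lifts of $r$, and hence the two lifts of $x$. Therefore both lifts of $x$ lie in $\hat S\cap z\hat S$, and $S$ is singular.

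(3) By Propositions \ref{prop:red}, \ref{prop:table} and \ref{prop:one}, $S$ is singular at $rv$ if and only if the unique element of $I(J,rv)$ has a component in column III.

If $L$ is a Levi subgroup, then $Z(L)=Z(G)Z(L)^\circ$. So $S$ contains a point $rv$ with $r$ central, and there $I(J,rv)=\{\fJ_\fg(\fl,\log\cO)\}$. Thus the types in column III give singular sheets. They account for all singular points with $r$ central.

If $r$ is not central and $\fm$ has an exceptional factor, then $[\fm,\fm]$ is $E_6$ in $E_7$, or one of $E_6$, $E_6+A_1$, $E_6+A_2$, $E_7$, $E_7+A_1$ in $E_8$. The sheets that are singular at such points are obtained from an entry of column III for $E_6$ or $E_7$, by adding a Levi subalgebra of the factor of type $A$ with its zero orbit. In $E_7$ this gives the Levi subgroup $(A_3+A_1)'$. In $E_8$ it gives
$$A_3+A_1,\quad A_3+2A_1,\quad A_3+A_2+A_1,\quad(D_6,[2^4,1^4]),\quad(D_6+A_1,[2^4,1^4]).$$

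We number the simple roots as in Bourbaki. The first three subgroups arise by adding nodes to $\{\alpha_2,\alpha_3,\alpha_4,\alpha_6\}$ in the extended diagram, without using $\alpha_1$ or $\alpha_5$. These two roots have coprime coefficients in the highest root. So the three subgroups have connected centre and are Levi subgroups. The fourth is a Levi subgroup of $E_7$, hence of $E_8$. Only the third and fifth types are missing from column III.

Each of these two types belongs to a single sheet. Indeed, $Z(L)$ is connected for $A_3+A_2+A_1$. For $D_6+A_1$, the group $Z(L)/Z(L)^\circ$ has order $2$, and the identity coset is not admissible because $L$ is not a Levi subgroup. So both sheets are singular.
\end{proof}

\begin{remark}
Singular sheets do occur in case (2). In the symplectic case $\delta([1^2])-\delta(\emptyset)=(-1,1,0,\dots)$. So the sheet of $\mathrm{PSp}_8$ whose dense class is semisimple, with connected centraliser the image of $\mathrm{GL}_1\times\mathrm{GL}_2\times\mathrm{Sp}_2$, is singular. Its lifts to $\mathrm{Sp}_8$ are smooth.
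\end{remark}

\subsection{Lusztig strata}

The strata of \cite{Lu2} partition $G$. Each of them lies in some $G_{(d)}$ and is a union of sheets \cite{Ca}. So a stratum contains all sheets through any of its points.

\begin{corollary}\label{cor:strata}
Let $G$ be connected reductive, let $\Sigma$ be a stratum and let $x=rv\in\Sigma$. Then $\Sigma$ is smooth at $x$ if and only if $\log v$ lies in a single sheet of $\mathfrak c_\fg(r)$. If $G$ is as in Proposition \ref{prop:one}, for instance simple and simply connected, then the singular locus of $\Sigma$ is the set of points lying in at least two sheets.
\end{corollary}

\begin{proof}
Near $x$ we have $\Sigma=G_{(d)}$. By Proposition \ref{prop:red}, $(\Sigma,x)$ is the product of $\fq$ with the union of all sheets of $\fm$ through $e$. If there are several such sheets, this germ is reducible. If there is only one, it is smooth by Proposition \ref{prop:table}, because each orbit in Table \ref{tab} lies in at least two sheets.

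Under the hypothesis of Proposition \ref{prop:one}, the map $\fJ\mapsto\fJ^r$ induces a bijection between the sheets of $\fm$ through $e$ and the sheets of $G$ through $x$. The last statement follows.
\end{proof}

\end{document}
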